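\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Syn}{\mathrm{Syn}(\T)}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tB}{\mathbb{B}}
\newcommand{\tC}{\mathbb{C}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\g}[1]{{!_{#1}}\,}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bx}[1]{\langle #1\rangle}
\newcommand{\id}{\mathsf{id}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\bd}{\mathsf{b}}
\newcommand{\dr}{\mathtt{dr}\,}
\newcommand{\ds}{\mathtt{ds}\,}
\newcommand{\cp}{\mathtt{cp}}
\newcommand{\pr}{\mathtt{pr}}
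\newcommand{\pmm}{\mathtt{pm}\ }
\newcommand{\too}{\ \mathtt{to}\ }
\newcommand{\fr}{\ \mathtt{fr}\ }
\newcommand{\rn}[1]{\textup{(\textbf{#1})}}

\title{A Direct Completeness Proof for the $\V$-Equational System\\
of Graded $\lambda$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equations labelled by elements of a quantale $\V$ express how far apart two
programs are. Dahlqvist and Neves gave a system of such equations for a
$\lambda$-calculus with graded modal types, together with a soundness and
completeness theorem relative to Lipschitz exponential comonads. Their proof
goes through multicategories and graded co-Kleisli triples.

We give a self-contained proof that needs neither. Every variable of modal type
is equal to a promoted term, and each structure map of the comonad acts on
promoted terms by a one-line rule. The comonad's laws can therefore be checked
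in the term model by evaluating both sides. The same rules, read in an
arbitrary model, give soundness. We also identify a congruence rule that the
original statement leaves implicit: it is derivable in all the original
examples, and cannot be omitted in general.
\end{abstract}

\noindent\textit{Keywords:} graded modal type, quantitative equational theory,
term model, exponential comonad.

\section{Introduction}

This paper revisits the problem of showing that a quantitative equation between
programs is derivable whenever it holds in all models. For graded
$\lambda$-calculus, where a type $\g{r}\tA$ allows $r$ uses of a resource, this
is the main theorem of Dahlqvist and Neves~\cite[\S3]{DN}. One proves it by
making a model out of the terms, and the obstacle is the modality. It has to be
a graded exponential comonad, a notion which unfolds into thirty laws, most of
them equations between nested promotions. To deal with them, the proof outlined
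in~\cite{DN} builds a syntactic multicategory, derives an autonomous category
from it, and uses a correspondence between graded comonads and graded
co-Kleisli triples on a multicategory.

These intermediate structures can be dropped if the laws are tested on the
right inputs. Write $[u]_r$ for the promotion of a term $u$ at grade $r$, and
call it a \emph{box}. In the term model the functor $D_r$ acts inside a box,
its monoidal map $\phi$ merges two boxes, and the comultiplication $\delta$
doubles the wall of a box:
\[
 D_rf([u]_r)=[f(u)]_r \qquad
 \phi([u]_r\otimes[v]_r)=[u\otimes v]_r \qquad
 \delta([u]_{mn})=[[u]_n]_m .
\]
Take for example the law
$\delta\circ\phi=D_m\phi\circ\phi\circ(\delta\otimes\delta)$, which says that
$\delta$ is monoidal. Its left-hand side sends $[u]_{mn}\otimes[v]_{mn}$ to
$[[u\otimes v]_n]_m$, and so does its right-hand side:
\[
 [u]_{mn}\otimes[v]_{mn}\ \mapsto\ [[u]_n]_m\otimes[[v]_n]_m
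 \ \mapsto\ [[u]_n\otimes[v]_n]_m\ \mapsto\ [[u\otimes v]_n]_m .
\]
This proves the law, because the $\eta$-equation $z=[\dr z]_r$ makes every
variable of modal type a box. No composite of structure maps ever has to be
written out as a term.

\medskip\noindent\textbf{Contributions and outline.}
\S\ref{sec:calc} recalls the calculus and its interpretation, and
\S\ref{sec:sys} the $\V$-equational system. Soundness is proved along the way.
\S\ref{sec:compl} proves completeness. Its core is Lemma~\ref{lem:eval}, which
lists seven evaluation rules, and Proposition~\ref{prop:comonad}, which reads
the laws off them. The equation for nested promotions is used only to establish
that lemma. We assume no result of~\cite{DN} or of its linear
predecessor~\cite{DNlin}. The only outside theorem is Mac Lane's coherence
theorem.

We treat the same semirings, quantales, theories and models as~\cite{DN}, in
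both the symmetric and non-symmetric cases. One point of the statement needs
care: equals must be replaceable by equals inside a promotion. This follows
from the rules of~\cite{DN} when scalar multiplication fixes the unit of $\V$,
as it does in every example there. For other scalar multiplications it has to
be a rule, and Remark~\ref{rem:box} shows that the theorem can fail without it.

\medskip\noindent\textbf{Related work.}
The calculus, the theorem and the abbreviation that we call a box are
from~\cite{DN}. Graded exponential comonads are studied in~\cite{GKOBU,Kat}.
Our structure maps are graded forms of those in the term model of
intuitionistic linear logic~\cite{BBPH,Bie}, and the soundness argument
follows the usual pattern for that logic. Checking monoidal diagrams on tensors
of variables goes back to~\cite{Jay,MRA}. Boxes come from Girard's proof
nets~\cite{Gir}, and their use for calculating with monoidal functors is
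explained in~\cite{Mel}. The distance between terms and the use of the
Archimedean rule are as in~\cite{MPP,DNlin}. What we add is the use of boxes as
test inputs for all the graded laws, in place of the multicategorical
construction. Later work considers other graded
calculi~\cite{VMEO,HE,BA} and additive disjunction in the quantalic
setting~\cite{NS}. We know of no other proof of the present theorem.

\section{Graded $\lambda$-calculus and its interpretation}\label{sec:calc}

\subsection{The calculus}

\noindent\textbf{Types and terms.}
Fix a semiring $(R,0,1,+,\cdot)$ of grades, not necessarily commutative. Types
are generated from a set of ground types by $\tI$, $\otimes$, $\multimap$ and
$!_r$ for $r\in R$. Fix also a set of operation symbols
$\op:\tA_1,\dots,\tA_n\to\tA$ with $n\geq1$. A context is a list of distinct
typed variables. The typing rules are in Figure~\ref{fig:terms}. Premisses have
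disjoint contexts, and a conclusion may use any interleaving of the contexts
shown. Four term formers share one rule, and we call them \emph{binders}.

\begin{figure}[ht]
\small
\begin{gather*}
\frac{}{x:\tA\rhd x:\tA}\qquad
\frac{}{-\rhd\ast:\tI}\qquad
\frac{\Gamma_i\rhd v_i:\tA_i\quad(i\leq n)}
     {\Gamma_1,\dots,\Gamma_n\rhd\op(\vec v):\tA}\qquad
\frac{\Gamma\rhd v:\tA\quad\Delta\rhd w:\tB}
     {\Gamma,\Delta\rhd v\otimes w:\tA\otimes\tB}
\\[6pt]
\frac{\Gamma,x:\tA\rhd v:\tB}{\Gamma\rhd\lambda x:\tA.\,v:\tA\multimap\tB}
\qquad
\frac{\Gamma\rhd v:\tA\multimap\tB\quad\Delta\rhd w:\tA}
     {\Gamma,\Delta\rhd v\,w:\tB}\qquad
\frac{\Gamma\rhd v:\g1\tA}{\Gamma\rhd\dr v:\tA}
\\[6pt]
\frac{\Gamma_i\rhd v_i:\g{rs_i}\tA_i\quad(i\leq n)\qquad
      x_1:\g{s_1}\tA_1,\dots,x_n:\g{s_n}\tA_n\rhd u:\tA}
     {\Gamma_1,\dots,\Gamma_n\rhd\pr_{(r,\vec s)}\,\vec v\fr\vec x.\,u:\g r\tA}
\qquad
\frac{\Gamma\rhd v\qquad\Delta,\Theta\rhd w:\tC}
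     {\Gamma,\Delta\rhd\bd(v).\,w:\tC}
\\[8pt]
\begin{array}{l|l|l|l|l}
\text{binder }\bd(v)&\text{type of }v&\text{bound variables }\Theta&
 \text{pattern }p_\bd&\text{morphism }h_\bd\\\hline
v\too\ast&\tI&\text{none}&\ast&\id\\
\pmm v\too x\otimes y&\tA\otimes\tB&x:\tA,\ y:\tB&x\otimes y&\id\\
\ds v&\g0\tA&\text{none}&\ast&e\\
\cp_{(n,m)}\,v\too x,y&\g{n+m}\tA&x:\g n\tA,\ y:\g m\tA&x\otimes y&d^{n,m}
\end{array}
\end{gather*}
\caption{Typing rules. The morphisms $h_\bd$ are used in \S\ref{sec:interp}.}
\label{fig:terms}
\end{figure}

Each variable of the context occurs free exactly once, so a term determines how
its context is divided among its subterms. Induction on terms then shows that
types and derivations are unique, and that exchange and substitution preserve
typability. We write substitution as $v\{w/x\}$. It never enters the body $u$
of a promotion, all of whose variables are bound.

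\medskip\noindent\textbf{Boxes.}
Call a context $\Gamma=x_1:\g{s_1}\tA_1,\dots,x_j:\g{s_j}\tA_j$ \emph{graded},
where $j\geq0$, and let $r\Gamma$ be the result of replacing each $s_i$ by
$rs_i$. The \emph{box} of a judgement $\Gamma\rhd u:\tA$ is
\[
 r\Gamma\rhd[u]_r:\g r\tA,\qquad
 [u]_r\triangleq\pr_{(r,\vec s)}\,\vec x\fr\vec x.\,u .
\]
Thus $x_i$ has grade $s_i$ inside the box and $rs_i$ outside, and a general
promotion is $[u]_r\{\vec v/\vec x\}$. We write $\ds\vec x$ for the sequence of
binders $\ds x_i$, and $\cp\,\vec x$ for the sequence of binders
$\cp_{(ns_i,ms_i)}\,x_i\too x_i',x_i''$. The terms $u'$ and $u''$ are the
copies of $u$ in the variables $x_i'$ and $x_i''$.

\medskip\noindent\textbf{Equations.}
Figure~\ref{fig:eqs} lists the equations of~\cite{DN}, with those for promotion
in box notation. Some of the latter appear in~\cite{DN} with arbitrary terms
substituted for the free variables of a box. This makes no difference, since
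the system of \S\ref{sec:sys} has a substitution rule.

\begin{figure}[ht]
\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
(\beta)&\ast\too\ast.\,u=u\qquad
 \pmm v\otimes w\too x\otimes y.\,u=u\{v/x,w/y\}\qquad
 (\lambda x.\,v)\,w=v\{w/x\}\\
(\eta)&v\too\ast.\,u\{\ast/z\}=u\{v/z\}\qquad
 \pmm v\too x\otimes y.\,u\{x\otimes y/z\}=u\{v/z\}\qquad
 \lambda x.\,v\,x=v\\
(\mathrm{cc})&u\{\bd(v).\,w/z\}=\bd(v).\,u\{w/z\}
 \quad\text{for each binder }\bd\\\hline
(\mathrm{M1})&\cp_{(0,n)}\,v\too x,y.\,\ds x.\,u=u\{v/y\}\\
(\mathrm{M2})&\cp_{(n,0)}\,v\too x,y.\,\ds y.\,u=u\{v/x\}\\
(\mathrm{M3})&\cp_{(n+m,o)}\,v\too y,x_3.\,\cp_{(n,m)}\,y\too x_1,x_2.\,u
 =\cp_{(n,m+o)}\,v\too x_1,y.\,\cp_{(m,o)}\,y\too x_2,x_3.\,u\\
(\mathrm{M4})&\cp_{(n,m)}\,v\too x,y.\,u=\cp_{(m,n)}\,v\too y,x.\,u\\\hline
(\mathrm{P1})&\dr[u]_1=u\\
(\mathrm{P2})&[\dr z]_r=z\\
(\mathrm{P3})&[w]_r\{[u]_{rs}/z\}=[\,w\{[u]_s/z\}\,]_r\\
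(\mathrm{P4})&[u]_r\text{ is unchanged by swapping adjacent variables in the
 context of }u\\
(\mathrm{P5})&\ds[u]_0.\,w=\ds\vec x.\,w\\
(\mathrm{P6})&[\ds z.\,u]_r=\ds z.\,[u]_r\\
(\mathrm{P7})&\cp_{(n,m)}\,[u]_{n+m}\too y,z.\,w
 =\cp\,\vec x.\,w\{[u']_n/y,[u'']_m/z\}\\
(\mathrm{P8})&[\cp_{(n,m)}\,z\too x,y.\,u]_r=\cp_{(rn,rm)}\,z\too x,y.\,[u]_r
\end{array}
\]
\caption{Equations. In (P5) and (P7), $\vec x$ lists the variables of $u$.}
\label{fig:eqs}
\end{figure}

\subsection{The interpretation}\label{sec:interp}

Let $\mathsf C$ be an autonomous (symmetric monoidal closed) category, with
associator $\alpha$, unitors $\lambda,\rho$, symmetry $\gamma$, currying
$f\mapsto\overline f$ and evaluation $\app$. Let $\mu$ swap the middle factors
of $(X\otimes X')\otimes(Y\otimes Y')$.

\begin{definition}\label{def:comonad}
A \emph{graded exponential comonad} on $\mathsf C$ consists of operations $D_r$
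on objects and morphisms, and families of morphisms
\begin{align*}
 \phi&:D_rX\otimes D_rY\to D_r(X\otimes Y)&
 \epsilon&:D_1X\to X& e&:D_0X\to I\\
 \iota&:I\to D_rI&
 \delta^{m,n}&:D_{mn}X\to D_mD_nX& d^{n,m}&:D_{n+m}X\to D_nX\otimes D_mX
\end{align*}
subject to the following laws.
\begin{itemize}
\item[(i)] Each $(D_r,\phi,\iota)$ is a symmetric lax monoidal functor.
\item[(ii)] For each row $\theta$ and column $g$ below, $\theta\circ g$ equals
 the corresponding entry.
\end{itemize}
{\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c||c|c|c|c}
\theta&r&g=D_rf&g=\phi&g=\iota&g=\delta^{r,s}\\\hline
\epsilon&1&f\circ\epsilon&\epsilon\otimes\epsilon&\id&\id\\
\delta^{m,n}&mn&D_mD_nf\circ\delta&D_m\phi\circ\phi\circ(\delta\otimes\delta)&
 D_m\iota\circ\iota&D_m\delta^{n,s}\circ\delta^{m,ns}\\
e&0&e&\lambda\circ(e\otimes e)&\id&e\\
d^{n,m}&n+m&(D_nf\otimes D_mf)\circ d&
 (\phi\otimes\phi)\circ\mu\circ(d\otimes d)&
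 (\iota\otimes\iota)\circ\lambda^{-1}&
 (\delta^{n,s}\otimes\delta^{m,s})\circ d^{ns,ms}
\end{array}
\]}
\begin{itemize}
\item[(iii)] $D_r\epsilon\circ\delta^{r,1}=\id$, \
 $D_re\circ\delta^{r,0}=\iota\circ e$, \ and \
 $D_rd^{n,m}\circ\delta^{r,n+m}
  =\phi\circ(\delta^{r,n}\otimes\delta^{r,m})\circ d^{rn,rm}$.
\item[(iv)] The maps $e$ and $d$ form a graded commutative comonoid:
\begin{gather*}
 \lambda\circ(e\otimes\id)\circ d^{0,n}=\id\qquad
 \rho\circ(\id\otimes e)\circ d^{n,0}=\id\\
 (d^{n,m}\otimes\id)\circ d^{n+m,o}
  =\alpha\circ(\id\otimes d^{m,o})\circ d^{n,m+o}\qquad
 \gamma\circ d^{n,m}=d^{m,n}.
\end{gather*}
\end{itemize}
\end{definition}

This is the definition of~\cite{DN} written out. The first three columns of
(ii) say that $\epsilon,\delta,e,d$ are monoidal natural transformations. The
last column and (iii) together make up the three comonad laws and the four
interaction diagrams.

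By Mac Lane's theorem~\cite{ML}, two formal composites of
$\alpha,\lambda,\rho,\gamma$ and their inverses between the same tensor
expressions agree if they permute the factors in the same way. We suppress
these \emph{canonical} isomorphisms for the rest of this section. We also write
$\phi:\bigotimes_iD_rX_i\to D_r\bigotimes_iX_i$ for the iterated map, which is
$\iota$ for no factors and $\id$ for one. By (i) it is natural and compatible
with regrouping and permuting the factors.

Choose an object for each ground type, and interpret types by the corresponding
structure, with $\sem{\g r\tA}=D_r\sem\tA$. A context denotes the tensor of its
types. Choose a morphism $\sem\op:\bigotimes_i\sem{\tA_i}\to\sem\tA$ for each
operation symbol. For graded $\Gamma$ and $h:\sem\Gamma\to Y$ put
\[
 \bx h_r\triangleq D_rh\circ\phi\circ\textstyle\bigotimes_i\delta^{r,s_i}
 \ :\ \sem{r\Gamma}\to D_rY .
\]
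A judgement $\Gamma\rhd v:\tA$ denotes the morphism $\sem\Gamma\to\sem\tA$
given by
\begin{gather*}
 \sem x=\id\qquad\sem\ast=\id\qquad
 \sem{\op(\vec v)}=\sem\op\circ\textstyle\bigotimes_i\sem{v_i}\qquad
 \sem{v\otimes w}=\sem v\otimes\sem w\\
 \sem{\lambda x.\,v}=\overline{\sem v}\qquad
 \sem{v\,w}=\app\circ(\sem v\otimes\sem w)\qquad
 \sem{\dr v}=\epsilon\circ\sem v\\
 \sem{\pr_{(r,\vec s)}\,\vec v\fr\vec x.\,u}
  =\bx{\sem u}_r\circ\textstyle\bigotimes_i\sem{v_i}\qquad
 \sem{\bd(v).\,w}=\sem w\circ(\id\otimes(h_\bd\circ\sem v)).
\end{gather*}
In particular $\sem{[u]_r}=\bx{\sem u}_r$.

\begin{lemma}[Exchange and Substitution]\label{lem:subst}
Permuting the context of $v$ precomposes $\sem v$ with the corresponding
canonical isomorphism. Moreover
$\sem{v\{w/x\}}=\sem v\circ(\id\otimes\sem w)$.
\end{lemma}
\begin{proof}
Both claims are by induction on $v$, and are trivial for variables and $\ast$.
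Every other clause first distributes the context among the subterms by a
canonical isomorphism. A swap of adjacent variables either changes only this
isomorphism or passes to one subterm. Likewise $x$ is free in just one
immediate subterm. In neither case is that subterm the body of a promotion, so
its denotation occurs only under $\circ$, $\otimes$ and currying. The swap, or
$\sem w$, can then be moved out by bifunctoriality of $\otimes$ and naturality
of currying and of the canonical isomorphisms.
\end{proof}

\begin{lemma}\label{lem:sembox}
For morphisms $h,h'$ out of graded contexts,
\begin{gather*}
 D_rf\circ\bx h_r=\bx{f\circ h}_r\qquad
 \phi\circ(\bx h_r\otimes\bx{h'}_r)=\bx{h\otimes h'}_r\qquad
 \iota=\bx{\id_I}_r\\
 \epsilon\circ\bx h_1=h\qquad
 \delta^{m,n}\circ\bx h_{mn}=\bx{\bx h_n}_m\\
 e\circ\bx h_0=\textstyle\bigotimes_ie\qquad
 d^{n,m}\circ\bx h_{n+m}
  =(\bx h_n\otimes\bx h_m)\circ\textstyle\bigotimes_id^{ns_i,ms_i}.
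\end{gather*}
\end{lemma}
\begin{proof}
The first line follows from (i). Each row $\theta$ of (ii) is a monoidal
natural transformation $D_r\to F$, where $F$ is $\mathrm{Id}$, $D_mD_n$, $I$ or
$D_n\otimes D_m$. Writing $\phi^F$ for the iterated monoidal map of $F$, we get
\[
 \theta\circ\bx h_r
 =Fh\circ\phi^F\circ\textstyle\bigotimes_i(\theta\circ\delta^{r,s_i}).
\]
Now insert the last column of (ii). For $\epsilon$, $e$ and $d$ this gives the
claim. For $\delta$ it gives
$D_m(D_nh\circ\phi)\circ\phi\circ
\bigotimes_i(D_m\delta^{n,s_i}\circ\delta^{m,ns_i})$, which is
$\bx{\bx h_n}_m$ by naturality of $\phi$.
\end{proof}

\begin{proposition}\label{prop:eqsound}
The two sides of each equation in Figure~\ref{fig:eqs} have the same
denotation.
\end{proposition}
\begin{proof}
We use Lemma~\ref{lem:subst} throughout. In $(\beta)$ and $(\eta)$ for $\tI$
and $\otimes$ both sides are the same composite, as $h_\bd$ and $\sem{p_\bd}$
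are identities. For $\multimap$ these equations say that currying is inverse to
$f\mapsto\app\circ(f\otimes\id)$. Both sides of (cc) denote
$\sem u\circ(\id\otimes\sem w)\circ(\id\otimes\id\otimes(h_\bd\circ\sem v))$.
Equations (M1)--(M4) are the laws (iv), placed between $\sem v$ and $\sem u$.
Equations (P1), (P5) and (P7) follow from the rules for $\epsilon$, $e$ and $d$
in Lemma~\ref{lem:sembox}. Equation (P2) is the first law of (iii), and (P4) is
the symmetry of $\phi$.

For the other three, let $\Gamma,\Gamma',\Delta$ be graded, and suppose that
$f:\sem\Gamma\to\sem{\Gamma'}$ and $f':\sem{r\Gamma}\to\sem{r\Gamma'}$ satisfy
$\bx\id_r\circ f'=\bx f_r$. For every $h$ out of $\sem{\Gamma',\Delta}$ the
first line of Lemma~\ref{lem:sembox} gives
\[
 \bx h_r\circ(f'\otimes\id)
 =D_rh\circ\phi\circ\big((\bx\id_r\circ f')\otimes\bx\id_r\big)
 =\bx{h\circ(f\otimes\id)}_r .
\]
The supposition holds for $(f,f')=(\bx{\sem u}_s,\bx{\sem u}_{rs})$ by the rule
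for $\delta$, and for $(e,e)$ and $(d^{n,m},d^{rn,rm})$ by (iii). These three
cases are (P3), (P6) and (P8).
\end{proof}

\section{The $\V$-equational system and its soundness}\label{sec:sys}

\subsection{The system}

Let $(\V,\otimes,k)$ be a commutative quantale whose unit $k$ is its top
element. Write $q'\ll q$ if every set with join above $q$ has a finite subset
with join above $q'$. As in~\cite{DN}, $\V$ is continuous with a basis $B$:
each $q$ is the directed join of the $q'\in B$ with $q'\ll q$. The basis
contains $k$ and is closed under $\otimes$ and finite joins. We also fix a
\emph{scalar multiplication} $\bullet:R\times\V\to\V$. In~\cite{DN} each
$r\bullet-$ preserves joins. We only need it to preserve directed joins, which
makes it monotone.

A \emph{$\V$-equation} $\Gamma\rhd v=_qw:\tA$ consists of two terms with the
same context and type and a label $q\in B$. An unlabelled equation $v=w$
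abbreviates the pair $v=_kw$, $w=_kv$.

\begin{definition}
A \emph{graded $\V\lambda$-theory} $\T$ is given by ground types, operation
symbols and a set of $\V$-equations, its axioms. Its \emph{theorems} are
generated from the axioms and Figure~\ref{fig:eqs} by permutation of contexts
and the rules below.
{\small
\begin{gather*}
 \frac{}{v=_kv}\,\rn{refl}\qquad
 \frac{u=_qv\quad v=_{q'}w}{u=_{q\otimes q'}w}\,\rn{trans}\qquad
 \frac{v=_qw\quad q'\leq q}{v=_{q'}w}\,\rn{weak}\\[5pt]
 \frac{v=_{q_i}w\quad(1\leq i\leq n,\ n\geq0)}{v=_{\bigvee q_i}w}\,\rn{join}
 \qquad
 \frac{v=_{q'}w\ \text{ for all }q'\in B\text{ with }q'\ll q}{v=_qw}\,\rn{arch}
 \\[5pt]
 \frac{v_1=_qw_1\quad v_2=_{q'}w_2}
      {v_1\{v_2/x\}=_{q\otimes q'}w_1\{w_2/x\}}\,\rn{subst}\qquad
 \frac{v_i=_{q_i}w_i\quad(i\leq n)}
      {c(\vec v)=_{\bigotimes q_i}c(\vec w)}\,\rn{cong}\\[5pt]
 \frac{v_i=_{q_i}w_i\quad(i\leq n)\qquad t=_qu}
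      {\pr_{(r,\vec s)}\,\vec v\fr\vec x.\,t
       =_{(\bigotimes q_i)\otimes(r\bullet q)}
       \pr_{(r,\vec s)}\,\vec w\fr\vec x.\,u}\,\rn{prom}\qquad
 \frac{t=u}{[t]_r=[u]_r}\,\rn{box}
\end{gather*}}%
Here $c$ is any term former other than promotion, applied to its immediate
subterms. A \emph{symmetric} theory may also infer $w=_qv$ from $v=_qw$.
\end{definition}

If the label produced by \rn{prom} lies outside $B$, the rule is read as giving
every label of $B$ below it. To allow all labels, take $B=\V$.

The rule \rn{box} is not listed in~\cite{DN}. When $r\bullet k=k$ for all $r$,
it is a special case of \rn{prom} and the two systems coincide. This covers
$n\bullet q=q\otimes\dots\otimes q$, the scalar multiplication used in all the
constructions and examples there. We return to the general case in
Remark~\ref{rem:box}.

\subsection{Models and soundness}

A \emph{$\V$-category} is a set with a $\V$-valued distance $a$ such that
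$a(x,x)=k$ and $a(x,y)\otimes a(y,z)\leq a(x,z)$. It is \emph{separated} if
$a(x,y)=a(y,x)=k$ implies $x=y$, and \emph{symmetric} if always
$a(x,y)=a(y,x)$. A map $F$ is \emph{non-expansive} if $a(x,y)\leq a(Fx,Fy)$,
and \emph{isometric} if equality holds.

\begin{definition}\label{def:model}
An autonomous category is \emph{enriched} if its hom-sets are $\V$-categories,
currying is isometric, and
\[
 a(f,f')\otimes a(g,g')\leq a(g\circ f,g'\circ f')\qquad
 a(f,f')\otimes a(g,g')\leq a(f\otimes g,f'\otimes g').
\]
A graded exponential comonad on it is \emph{Lipschitz} if
$r\bullet a(f,g)\leq a(D_rf,D_rg)$. An interpretation in such a structure
\emph{satisfies} $v=_qw$ if $q\leq a(\sem v,\sem w)$. It is a \emph{model} of
$\T$ if it satisfies the axioms and its hom-sets are separated, and also
symmetric when $\T$ is.
\end{definition}

Since $X\multimap f=\overline{f\circ\app}$, the condition on currying says
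exactly that $(-\otimes X)\dashv(X\multimap-)$ is an enriched adjunction. So
these are the models of~\cite{DN}.

\begin{theorem}[Soundness]\label{thm:sound}
Every model of $\T$ satisfies every theorem of $\T$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:eqsound} covers Figure~\ref{fig:eqs}, and each rule
preserves satisfaction. For \rn{refl}, \rn{trans} and symmetry this is a
property of the hom-sets. For \rn{weak}, \rn{join} and \rn{arch}, the
concluding label is below the join of the labels of the premisses. For
permutation and \rn{subst}, use Lemma~\ref{lem:subst} and enrichment. For
\rn{cong}, the denotation of $c(\vec v)$ is built by $\circ$, $\otimes$ and
currying from fixed morphisms and one copy of each $\sem{v_i}$. The same
argument applies to \rn{prom}, as $q\leq a(\sem t,\sem u)$ implies
$r\bullet q\leq a(D_r\sem t,D_r\sem u)$. Finally, the premiss of \rn{box} gives
$\sem t=\sem u$ by separation. This is the only use of separation.
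\end{proof}

\section{Completeness by evaluation on boxes}\label{sec:compl}

\subsection{The category of terms}

Fix a theory $\T$. For terms with the same context and type, put
\[
 a(v,w)\triangleq\bigvee\{q\in B\mid v=_qw\text{ is a theorem of }\T\}.
\]

\begin{lemma}\label{lem:dist}
For $q\in B$, the equation $v=_qw$ is a theorem iff $q\leq a(v,w)$. Moreover
$a$ is a $\V$-category distance, symmetric if $\T$ is, and
\begin{gather*}
 a(v_1,w_1)\otimes a(v_2,w_2)\leq a(v_1\{v_2/x\},w_1\{w_2/x\})\\
 \textstyle\bigotimes_ia(v_i,w_i)\leq a(c(\vec v),c(\vec w))\qquad
 r\bullet a(t,u)\leq a([t]_r,[u]_r).
\end{gather*}
\end{lemma}
\begin{proof}
Let $q\leq a(v,w)$. Each $q'\ll q$ in $B$ is below a finite join of derivable
labels, so it is derivable by \rn{join} and \rn{weak}. Hence $q$ is derivable
by \rn{arch}. The converse is immediate. The remaining claims come from the
corresponding rules by taking joins over the labels of their premisses. Here we
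use that $\otimes$ preserves joins, that the derivable labels form a directed
set, and that each $r\bullet q$ is a join of elements of $B$.
\end{proof}

Provable equality $v=w$ is therefore an equivalence relation that is respected
by $a$, by substitution and by all term formers. For promotion this uses
\rn{box} and \rn{subst}. From now on terms are taken up to provable equality,
and contexts up to order. The terms of a given context and type then form a
separated $\V$-category.

A \emph{pattern} is a term built from variables, $\ast$ and $\otimes$ alone.

\begin{lemma}\label{lem:pattern}
For a pattern $\Gamma\rhd p:\tA$, the map $t\mapsto t\{p/z\}$ is an isometric
bijection from the terms of type $\tC$ in context $\Delta,z:\tA$ to those in
context $\Delta,\Gamma$. Abstraction $t\mapsto\lambda z.\,t$ is an isometric
bijection from the same set to the terms of type $\tA\multimap\tC$ in context
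$\Delta$.
\end{lemma}
\begin{proof}
Substitution of a pattern is a composite of renamings and of the cases $p=\ast$
and $p=x\otimes y$. By $(\beta)$ and $(\eta)$, these two cases and abstraction
have the inverses
\[
 u\mapsto z\too\ast.\,u\qquad u\mapsto\pmm z\too x\otimes y.\,u\qquad
 u\mapsto u\,z .
\]
All these maps are non-expansive by Lemma~\ref{lem:dist}, and mutually inverse
non-expansive maps are isometric.
\end{proof}

Let $\Syn$ be the category whose objects are types and whose morphisms
$\tA\to\tB$ are terms $z:\tA\rhd f:\tB$, up to the name of $z$. We write $f(t)$
for $f\{t/z\}$. The identity is $z$, and $g\circ f$ is $g(f)$. By
Lemma~\ref{lem:pattern}, \emph{morphisms can be defined and compared by their
values on a pattern}. We define
\begin{gather*}
 (f\otimes g)(x\otimes y)=f(x)\otimes g(y)\qquad
 \alpha(x\otimes(y\otimes z))=(x\otimes y)\otimes z\qquad
 \gamma(x\otimes y)=y\otimes x\\
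 \lambda(\ast\otimes x)=x=\rho(x\otimes\ast)\qquad
 \overline f(x)=\lambda y.\,f(x\otimes y)\qquad
 \app(x\otimes y)=x\,y .
\end{gather*}
By substitution these formulas hold for arbitrary terms in place of the free
variables.

\begin{proposition}\label{prop:aut}
$\Syn$ is an enriched autonomous category.
\end{proposition}
\begin{proof}
Reading the formulas for $\alpha,\lambda,\rho,\gamma$ backwards defines their
inverses. In each bifunctoriality, naturality or coherence law, the two sides
rearrange the pattern of the domain in the same way and apply the same
morphisms to its variables, so they agree. Currying is the composite of the two
isometric bijections of Lemma~\ref{lem:pattern}, with inverse
$f\mapsto\app\circ(f\otimes\id)$. It is natural in the type of $x$ because
substitution commutes with abstraction, so it gives the required adjunction.
The two inequalities of Definition~\ref{def:model} follow from
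Lemma~\ref{lem:dist}, the second after evaluation on $x\otimes y$.
\end{proof}

\subsection{The comonad}

Put $D_r\tA=\g r\tA$ and define
\begin{gather*}
 D_rf(z)=[f(\dr z)]_r\qquad
 \phi(x\otimes y)=[\dr x\otimes\dr y]_r\qquad
 \iota(\ast)=[\ast]_r\\
 \epsilon(z)=\dr z\qquad\delta^{m,n}(z)=[z]_m\qquad
 e(z)=\ds z.\,\ast\qquad d^{n,m}(z)=\cp_{(n,m)}\,z\too x,y.\,x\otimes y .
\end{gather*}
In the formula for $\delta^{m,n}$, the variable $z$ has grade $n$ inside the
box.

\begin{lemma}[Evaluation]\label{lem:eval}
Let $u,v$ have disjoint graded contexts, and let $\vec x$ list the variables of
$u$. Then
\begin{gather*}
 D_rf([u]_r)=[f(u)]_r\qquad
 \phi([u]_r\otimes[v]_r)=[u\otimes v]_r\qquad\iota(\ast)=[\ast]_r\\
 \epsilon([u]_1)=u\qquad\delta^{m,n}([u]_{mn})=[[u]_n]_m\\
 e([u]_0)=\ds\vec x.\,\ast\qquad
 d^{n,m}([u]_{n+m})=\cp\,\vec x.\,[u']_n\otimes[u'']_m .
\end{gather*}
\end{lemma}
\begin{proof}
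The rule for $\iota$ is its definition. The rules for $\epsilon,\delta,e,d$ are
instances of (P1), (P3), (P5) and (P7). For the other two, apply (P3) with
$s=1$ to each argument, and then (P1):
\begin{align*}
 D_rf([u]_r)&=[f(\dr[u]_1)]_r=[f(u)]_r\\
 \phi([u]_r\otimes[v]_r)&=[\dr[u]_1\otimes\dr[v]_1]_r=[u\otimes v]_r .
 \qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:comonad}
These data form a Lipschitz exponential comonad on $\Syn$.
\end{proposition}
\begin{proof}
The domain of each law is a tensor of modal types and copies of $\tI$, so it
suffices to compare the two sides on the corresponding pattern. By (P2) we may
write its variables $x,y,z$ as boxes around $u=\dr x$, $v=\dr y$ and $w=\dr z$.
We evaluate by Lemma~\ref{lem:eval}. The binders produced by $e$ and $d$ are
moved to the front by (cc), in any order when they are independent.

\smallskip\noindent\emph{Laws} (i).
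Only the first line of Lemma~\ref{lem:eval} is needed. Both sides give $[u]_r$
for preservation of identities and for the two unit laws. They give
$[g(f(u))]_r$ for preservation of composites, $[f(u)\otimes g(v)]_r$ for
naturality of $\phi$, $[(u\otimes v)\otimes w]_r$ for associativity, and
$[v\otimes u]_r$ for symmetry.

\smallskip\noindent\emph{Laws} (ii).
Each column $g$ has an input $\tau_r$ and a term $t$, independent of $r$, such
that $g(\tau_r)=[t]_r$:
\[
\begin{array}{c||c|c|c|c}
 g&D_rf&\phi&\iota&\delta^{r,s}\\\hline
 \tau_r&[u]_r&[u]_r\otimes[v]_r&\ast&[u]_{rs}\\
 t&f(u)&u\otimes v&\ast&[u]_s
\end{array}
\]
So $\theta\circ g$ has the value $\theta([t]_r)$. We check, one row at a time,
that the entries of (ii) have this value on $\tau_r$. Let $\vec x$ list the
variables of $t$.
\begin{itemize}
\item Each entry in row $\epsilon$ sends $\tau_1$ to $t$.
\item Each entry in row $\delta$ first sends $\tau_{mn}$ to $[\tau_n]_m$, and
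 then applies $D_mg$. The result is $[[t]_n]_m$.
\item Each entry in row $e$ sends $\tau_0$ to $\ds\vec x.\,\ast$.
\item Each entry in row $d$ first sends $\tau_{n+m}$ to
 $\cp\,\vec x.\,\tau_n'\otimes\tau_m''$, and then applies $g\otimes g$. The
 result is $\cp\,\vec x.\,[t']_n\otimes[t'']_m$.
\end{itemize}
In every case this is $\theta([t]_r)$, by Lemma~\ref{lem:eval}.

\smallskip\noindent\emph{Laws} (iii).
Since $\delta(z)=[z]_r$, the map $D_r\theta\circ\delta$ sends $z$ to
$[\theta(z)]_r$. For $\theta=\epsilon,e,d$, equations (P2), (P6) and (P8) turn
this into
\[
 z\qquad\qquad\ds z.\,[\ast]_r\qquad\qquad
 \cp_{(rn,rm)}\,z\too x,y.\,[x\otimes y]_r .
\]
These are the values of the right-hand sides, because $\iota(\ast)=[\ast]_r$
and $\phi([x]_r\otimes[y]_r)=[x\otimes y]_r$.

\smallskip\noindent\emph{Laws} (iv).
Evaluated on a variable, with binders moved to the front, these are (M1)--(M4)
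with the bodies $y$, $x$, $(x_1\otimes x_2)\otimes x_3$ and $y\otimes x$.

\smallskip\noindent\emph{The Lipschitz condition.}
By Lemma~\ref{lem:dist},
\[
 r\bullet a(f,g)\leq r\bullet a(f(\dr z),g(\dr z))\leq a(D_rf,D_rg).\qedhere
\]
\end{proof}

\subsection{Soundness and completeness}

Interpret each ground type in $\Syn$ as itself, so that $\sem\tA=\tA$ for all
types. Interpret operation symbols by
$\sem\op(x_1\otimes\dots\otimes x_n)=\op(\vec x)$. For a context $\Gamma$ let
$p_\Gamma$ be the tensor of its variables, or $\ast$ if there are none. This is
a pattern of type $\sem\Gamma$.

\begin{lemma}\label{lem:truth}
For every judgement $\Gamma\rhd v:\tA$ we have $\sem v(p_\Gamma)=v$.
\end{lemma}
\begin{proof}
We use induction on $v$. The suppressed canonical isomorphisms only rearrange
$p_\Gamma$ into the patterns of the premisses. The cases of variables, $\ast$,
$\op$, $\otimes$, abstraction, application and $\mathtt{dr}$ then follow at
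once from the defining formulas of the morphisms involved.

Every binder satisfies $h_\bd(v)=\bd(v).\,p_\bd$. This is $(\eta)$ for the
first two, and the definition of $e$ and $d$ for the others. By (cc) and the
induction hypothesis, the value of $\sem{\bd(v).\,w}$ is therefore
\[
 \sem w\big(p_\Delta\otimes(\bd(v).\,p_\bd)\big)
 =\bd(v).\,\sem w(p_\Delta\otimes p_\bd)=\bd(v).\,w .
\]
For a promotion with body $\Delta\rhd u$ in the variables $\vec x$, we compute
\begin{align*}
 \bx{\sem u}_r(p_{r\Delta})
 &=D_r\sem u\big(\phi([x_1]_r\otimes\dots\otimes[x_n]_r)\big)
  &&\{\text{definition of }\delta\}\\
 &=[\sem u(p_\Delta)]_r&&\{\text{Lemma~\ref{lem:eval}}\}\\
 &=[u]_r&&\{\text{induction hypothesis}\}.
\end{align*}
Substituting the arguments $\vec v$ for $\vec x$, and using the induction
hypothesis for them, finishes this case.
\end{proof}

\begin{theorem}[Soundness \& Completeness]\label{thm:main}
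Let $\T$ be a graded $\V\lambda$-theory, symmetric or not. The theorems of $\T$
are exactly the $\V$-equations $\Gamma\rhd v=_qw:\tA$ that hold in every model
of $\T$.
\end{theorem}
\begin{proof}
One inclusion is Theorem~\ref{thm:sound}. For the other,
Lemmas~\ref{lem:pattern} and~\ref{lem:truth} give, in $\Syn$,
\[
 a(\sem v,\sem w)=a\big(\sem v(p_\Gamma),\sem w(p_\Gamma)\big)=a(v,w).
\]
By Lemma~\ref{lem:dist}, $\Syn$ thus satisfies precisely the theorems of $\T$,
and in particular its axioms. Its hom-sets are separated, and symmetric if $\T$
is. By Propositions~\ref{prop:aut} and~\ref{prop:comonad} it is a model. An
equation that holds in every model holds in this one, and so is a theorem.
\end{proof}

\begin{remark}\label{rem:box}
By Theorem~\ref{thm:main}, the system without \rn{box} is complete for $\T$
exactly when its theorems are already closed under \rn{box}. This is always so
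if $r\bullet k=k$ for all $r$, but it can fail otherwise.

Take the Boolean quantale $\{0\leq1\}$ and $r\bullet q=0$, which preserves all
joins. Take operation symbols $\op_0,\op_1:\tI\to X$ with the axiom
$\op_0(x)=\op_1(x)$. By separation, every model satisfies
\[
 [\op_0(\ast)]_r=_1[\op_1(\ast)]_r .
\]
Now consider the Cartesian closed category of preorders, with hom-sets ordered
pointwise. Let each $D_r$ replace a preorder by the discrete one on the same
set. Let $\phi,\iota,\epsilon,\delta$ be identity functions, $e$ the terminal
map and $d$ the diagonal. The laws hold on the underlying sets, and the
Lipschitz condition is vacuous. Interpret $X$ as $\{0,1\}$ with $0\leq1\leq0$,
and $\op_i$ as the constant $i$. This structure meets every condition on a
model except separation. By the proof of Theorem~\ref{thm:sound}, it satisfies
everything derivable without \rn{box}. It does not satisfy the displayed
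equation, because $0$ and $1$ are incomparable in $D_r\sem X$.
\end{remark}

\section{Conclusions and future work}

Completeness of the graded $\V$-equational system rests on two facts about
terms. A morphism is determined by its value on a tensor of boxes, and the
structure maps act on boxes by the seven rules of Lemma~\ref{lem:eval}. The
quantitative rules are needed only through Lemma~\ref{lem:dist}. A natural next
case is that of ordered semirings, whose coercions between grades would add a
row to the table in Definition~\ref{def:comonad}. We have not worked out that
extension.

\begin{thebibliography}{99}\small
\bibitem{BBPH} N.~Benton, G.~Bierman, V.~de Paiva and M.~Hyland.
 \emph{Term assignment for intuitionistic linear logic}. Technical Report 262,
 University of Cambridge Computer Laboratory, 1992.
\bibitem{BA} J.-P.~Bernardy and A.~Abel.
 \emph{Arbitrary functors as modalities in a linear calculus}.
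 arXiv:2610.23023, 2026.
\bibitem{Bie} G.~Bierman. \emph{On intuitionistic linear logic}. PhD thesis,
 Technical Report 346, University of Cambridge Computer Laboratory, 1994.
\bibitem{DN} F.~Dahlqvist and R.~Neves.
 \emph{A complete $\V$-equational system for graded $\lambda$-calculus}.
 MFPS XXXIX, ENTICS 3, 2023. arXiv:2304.02082.
\bibitem{DNlin} F.~Dahlqvist and R.~Neves.
 \emph{The syntactic side of autonomous categories enriched over generalised
 metric spaces}. Logical Methods in Computer Science 19(4), 2023.
\bibitem{GKOBU} M.~Gaboardi, S.~Katsumata, D.~Orchard, F.~Breuvart and
 T.~Uustalu. \emph{Combining effects and coeffects via grading}. ICFP 2016.
\bibitem{Gir} J.-Y.~Girard. \emph{Linear logic}.
 Theoretical Computer Science 50, 1987.
\bibitem{HE} P.~Hanukaev and H.~Eades III.
 \emph{A unification of graded and substructural logics}.
 arXiv:2605.17112, 2026.
\bibitem{Jay} C.~B.~Jay. \emph{Languages for monoidal categories}.
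 Journal of Pure and Applied Algebra 59, 1989.
\bibitem{Kat} S.~Katsumata. \emph{A double category theoretic analysis of
 graded linear exponential comonads}. FoSSaCS 2018.
\bibitem{ML} S.~Mac Lane. \emph{Categories for the Working Mathematician},
 2nd edition, Chapter XI. Springer, 1998.
\bibitem{MRA} I.~Mackie, L.~Rom\'an and S.~Abramsky.
 \emph{An internal language for autonomous categories}.
 Applied Categorical Structures 1, 1993.
\bibitem{MPP} R.~Mardare, P.~Panangaden and G.~Plotkin.
 \emph{Quantitative algebraic reasoning}. LICS 2016.
\bibitem{Mel} P.-A.~Melli\`es. \emph{Functorial boxes in string diagrams}.
 CSL 2006.
\bibitem{NS} R.~Neves and B.~Salgado.
 \emph{Quantalic lambda-calculus and additive disjunction}.
 arXiv:2608.06120, 2026.
\bibitem{VMEO} V.~Vollmer, D.~Marshall, H.~Eades III and D.~Orchard.
 \emph{A mixed linear and graded logic: proofs, terms, and models}. CSL 2025.
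\end{thebibliography}

\end{document}
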